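\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\p}{\mathsf{p}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Noncommutative cyclic isolated singularities]
{A Short Proof of the Chan--Young--Zhang Theorem on
Cyclic Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let the cyclic group of order $n$ permute the $n$ generators of the
$(-1)$-skew polynomial ring cyclically. We give a short direct proof
that the pertinency of this action is $n$ when $n$ is prime to $15$,
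so that the fixed ring is a graded isolated singularity. This is a
theorem of Chan, Young and Zhang, in the extended form due to Zhu.
The same argument shows that the pertinency is $n-1$ for every
other $n$.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

For a finite linear group $G$ without pseudo-reflections acting on a
complex polynomial ring $R$, a theorem of Auslander \cite{Au}
identifies the skew group algebra $R\# G$ with $\End_{R^G}(R)$. To
decide when this remains true for noncommutative $R$, Bao, He and
Zhang \cite{BHZ} introduced the {\it pertinency}
$$\p(R,G):=\GKdim R-\GKdim \bigl((R\# G)/(e)\bigr),
\qquad e:=\frac{1}{|G|}\sum_{g\in G}g.$$
Further work on this invariant can be found in \cite{GKMW, HZ, LZ}.

The largest possible value of the pertinency has a geometric meaning.
Following Ueyama \cite[Definition 2.2]{Ue}, a noetherian graded
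algebra $B$ is a {\it graded isolated singularity} if $\tails B$, the
category of finitely generated graded modules modulo torsion, has
finite global dimension. Mori and Ueyama gave the following criterion.

\begin{theorem}[{\cite[Lemma 2.12 and Theorem 2.13]{MU}}]
\label{thm0.1}
Let $R$ be a noetherian $\mathbb{N}$-graded algebra of finite global
dimension over a field of characteristic zero, and let $G$ be a finite
group of graded automorphisms of $R$. If $(R\# G)/(e)$ is finite
dimensional, then $R^G$ is a graded isolated singularity.
\end{theorem}

We work over an algebraically closed field $\Bbbk$ of characteristic
zero. For $n\geq 2$, put
$$A:=\Bbbk\langle x_0,\ldots,x_{n-1}\rangle/
(x_ix_j+x_jx_i\mid i\neq j),$$
with subscripts read in $\mathbb{Z}_n$. This algebra is noetherian, and
its global dimension and Gelfand--Kirillov dimension are both $n$. From
now on $G$ is the cyclic group of order $n$ generated by the
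automorphism $\sigma\colon x_i\mapsto x_{i+1}$. Our purpose is to give
a simple proof of the next result.

\begin{theorem}
\label{thm0.2}
If neither $3$ nor $5$ divides $n$, then $\p(A,G)=n$ and $A^G$ is a
graded isolated singularity. In particular, this holds when $n=2^ap^b$
with $p\geq 7$ prime and $a,b\geq 0$.
\end{theorem}

The case $n=2^a$ is in \cite[Theorem 5.7]{BHZ}. The case $n=2^ap^b$ is
the main theorem of Chan, Young and Zhang \cite[Theorem 0.2]{CYZ}, who
conjectured the general statement. Their proof combines an induction
over the divisors of $n$ with chains of commutators governed by
congruence conditions. Zhu \cite{Zhu} proved the conjecture. His
argument builds on \cite[Propositions 2.3, 6.6 and 6.8]{CYZ}, and
completes the induction by a localization and further commutator
calculations.

The proof below needs neither the induction over divisors nor the
chains of commutators, and it uses no result of \cite{CYZ} or
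\cite{Zhu}. We take a module without $G$-fixed vectors and look at one
joint eigenspace of the $x_i^2$, with eigenvalues not all zero. If its
stabilizer has order $m$, then $k=\lfloor m/2\rfloor$ anticommuting
operators produce $1+(1+2+\cdots+k)$ consecutive characters of the
stabilizer. The trivial character must be missed, so
\begin{equation}
\label{E0.2.1}\tag{E0.2.1}
1+\tfrac12 k(k+1)<m.
\end{equation}
This happens only for $m=3$ and $m=5$.

\begin{remark}
\label{rem0.3}
The ingredients have the following origins.
\begin{enumerate}
\item[(1)]
The ideal $A\cap(e)$ is the radical of the action studied by He and
Zhang \cite{HZ}. We use its intersection with
$\Bbbk[x_0^2,\ldots,x_{n-1}^2]$.
\item[(2)]
Fourier transforms of the $x_i$ and their anticommutators are basic to
\cite[Section 5]{BHZ} and \cite[Sections 1 and 2]{CYZ}. There the
transform is taken over all of $G$. We take it over a stabilizer, on a
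module where the anticommutators are scalars.
\item[(3)]
Passing to a stabilizer is the usual method of Clifford and Mackey. The
anticommuting operators are the creation and annihilation operators of
the classical construction of spinors, see \cite{Ch}.
\end{enumerate}
\end{remark}

When $3$ or $5$ divides $n$, it is shown in \cite[Theorem 0.4]{CYZ}
that $\p(A,G)<n$ and that $A^G$ is not a graded isolated singularity.
The exact pertinency is computed there for $n=3,5,6,9,10$, and
\cite[Question 0.9(1)]{CYZ} asks for it in general. Our method gives
the answer with little extra work.

\begin{theorem}
\label{thm0.4}
If $3$ or $5$ divides $n$, then $\p(A,G)=n-1$.
\end{theorem}

Section \ref{sec1} carries out the passage to a stabilizer, and Section
\ref{sec2} finishes the proof of Theorem \ref{thm0.2}. Section
\ref{sec3} deals with Theorem \ref{thm0.4}. We close with a comment and
a question in Section \ref{sec4}.

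\section{Preliminaries}
\label{sec1}

Unless stated otherwise, modules are ungraded left modules. In $A\# G$
we have $ga=g(a)g$ for $g\in G$ and $a\in A$. Set
$$E:=(A\# G)/(e).$$
Every $A\# G$-module $M$ satisfies $eM=M^G$, so the $E$-modules are
exactly the $A\# G$-modules with $M^G=0$. Note that $E\neq 0$, since
$E$ maps onto $\Bbbk G/(e)$.

The squares $x_i^2$ are central in $A$ and generate a polynomial ring
$Z$ in $n$ variables. For $t=(t_0,\ldots,t_{n-1})\in\Bbbk^n$ and
$f\in Z$, let $f(t)$ be the value of $f$ at $x_i^2=t_i$. Define
$$I:=Z\cap(e),\qquad
X:=\{t\in\Bbbk^n\mid f(t)=0\text{ for all }f\in I\}.$$
The elements $gx_{i_1}\cdots x_{i_s}$, with $g\in G$ and
$0\leq i_1<\cdots<i_s<n$, generate $A\# G$ as a right $Z$-module. Thus
$E$ is a finitely generated right module over its commutative
subalgebra $Z/I$. Gelfand--Kirillov dimension is unchanged by such a
finite extension, and equals Krull dimension for affine commutative
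algebras \cite[Proposition 5.5 and Theorem 4.5]{KL}. Therefore
\begin{equation}
\label{E1.0.1}\tag{E1.0.1}
\p(A,G)=n-\dim X.
\end{equation}

Let $G$ act on $\Bbbk^n$ by $(\sigma t)_i=t_{i-1}$. Whenever a point $t$
is given, we write $H$ for its stabilizer and put
$$m:=|H|,\qquad k:=\lfloor m/2\rfloor,\qquad d:=n/m,\qquad
\tau:=\sigma^d.$$
Thus $H=\langle\tau\rangle$ and $t_{i+d}=t_i$ for all $i$. We also fix
a primitive $m$th root of unity $\omega$.

\begin{lemma}
\label{lem1.1}
If $t\in X$, then there is a nonzero $A\# H$-module $N$ such that
$N^H=0$ and each $x_i^2$ acts on $N$ as the scalar $t_i$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $Z$ corresponding to $t$. If
$E\fm=E$, then Nakayama's lemma gives $f\in 1+\fm$ with $Ef=0$. Then
$f\in I$ and $f(t)=1$, contrary to $t\in X$. Hence $M:=E/E\fm$ is a
nonzero $E$-module. The joint eigenspace
$$N:=M_t=\{v\in M\mid x_i^2v=t_iv\text{ for all }i\}$$
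contains the class of $1$, so it is nonzero. It is stable under $A$
because the $x_i^2$ are central in $A$. From
$x_i^2\sigma=\sigma x_{i-1}^2$ we get $gM_t=M_{gt}$ for all $g\in G$,
so $N$ is also stable under $H$.

If $v\in N^H$, then $v+\sigma v+\cdots+\sigma^{d-1}v\in M^G=0$. The
summands lie in the joint eigenspaces of the distinct points
$t,\sigma t,\ldots,\sigma^{d-1}t$. The sum of these spaces is direct,
so $v=0$.
\end{proof}

For $r\in\mathbb{Z}_n$ and $j\in\mathbb{Z}$, define
$$b_{r,j}:=\sum_{i=0}^{m-1}\omega^{-ij}x_{r+id}\in A.$$
Shifting the index of summation gives, in $A\# H$,
\begin{equation}
\label{E1.1.1}\tag{E1.1.1}
\tau\, b_{r,j}=\omega^j\, b_{r,j}\,\tau.
\end{equation}
Distinct variables anticommute. So, on any $A$-module where each
$x_i^2$ acts as $t_i$,
\begin{equation}
\label{E1.1.2}\tag{E1.1.2}
b_{r,j}b_{r,l}+b_{r,l}b_{r,j}
=2t_r\sum_{i=0}^{m-1}\omega^{-i(j+l)}
=\begin{cases}2mt_r&\text{if }m\mid j+l,\\ 0&\text{otherwise.}\end{cases}
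\end{equation}

\section{Proof of Theorem \ref{thm0.2}}
\label{sec2}

The following piece of linear algebra produces fixed vectors.

\begin{lemma}
\label{lem2.1}
Let $N$ be a $\Bbbk H$-module and let $v\in N$ be an eigenvector of
$\tau$. Let $a_1,\ldots,a_s$, where $s\geq 0$, be linear operators on
$N$ such that
\begin{enumerate}
\item[(1)] $a_s\cdots a_1v\neq 0$,
\item[(2)] $a_ia_j=-a_ja_i$ for $i\neq j$, and
\item[(3)] $\tau a_j=\omega^{w_j}a_j\tau$ for integers $w_j$ with
$1\leq|w_j|\leq j$.
\end{enumerate}
If $1+|w_1|+\cdots+|w_s|\geq m$, then $N^H\neq 0$.
\end{lemma}

\begin{proof}
Write $\tau v=\omega^cv$. For a subset $J\subseteq\{1,\ldots,s\}$ with
complement $J'$, let $a_J$ be the product of the $a_j$, $j\in J$, in
decreasing order, and let $w(J)=\sum_{j\in J}w_j$. By (2) we have
$a_s\cdots a_1=\pm a_{J'}a_J$, so $a_Jv\neq 0$ by (1). By (3), $a_Jv$
is an eigenvector of $\tau$ with eigenvalue $\omega^{c+w(J)}$.

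We claim that $S_j:=\{w(J)\mid J\subseteq\{1,\ldots,j\}\}$ consists of
$1+|w_1|+\cdots+|w_j|$ consecutive integers. This is clear for
$S_0=\{0\}$. If it holds for $S_{j-1}$, then
$|S_{j-1}|\geq j\geq|w_j|$. Hence $S_j=S_{j-1}\cup(S_{j-1}+w_j)$ has no
gap and has $|S_{j-1}|+|w_j|$ elements, which proves the claim.

So $S_s$ meets every residue class modulo $m$. If we choose $J$ with
$w(J)\equiv-c\pmod m$, then $a_Jv$ is a nonzero element of $N^H$.
\end{proof}

\begin{proposition}
\label{pro2.2}
For every $n\geq 2$, the stabilizer of a nonzero point $t\in X$ has
order $3$ or $5$.
\end{proposition}

\begin{proof}
Choose $r$ with $t_r\neq 0$, and let $N$ be given by Lemma
\ref{lem1.1}. Since $\tau^m=1$, there is an eigenvector $v\in N$ of
$\tau$. By \eqref{E1.1.2}, no nonzero vector of $N$ is killed by both
$b_{r,j}$ and $b_{r,-j}$. We can therefore choose $w_j\in\{j,-j\}$, for
$j=1,\ldots,k$ in turn, so that
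\begin{equation}
\label{E2.2.1}\tag{E2.2.1}
b_{r,w_k}\cdots b_{r,w_2}b_{r,w_1}v\neq 0.
\end{equation}
For $i\neq j$ we have $0<|w_i+w_j|<2k\leq m$, so these $k$ operators
anticommute with one another by \eqref{E1.1.2}. In view of
\eqref{E1.1.1}, they satisfy (1)--(3) of Lemma \ref{lem2.1}. As
$N^H=0$, it follows that
$$1+\tfrac12k(k+1)<m.$$
For $m=1,2,4$ the two sides are equal. For $m\geq 6$ we have $k\geq 3$,
and the left side is at least $1+2k\geq m$. Only $m=3$ and $m=5$
remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.2}]
The group $G$ has no subgroup of order $3$ or $5$, so
$X\subseteq\{0\}$ by Proposition \ref{pro2.2}. By the Nullstellensatz,
$Z/I$ is finite dimensional, and hence so is $E$. Thus $\p(A,G)=n$, and
$A^G$ is a graded isolated singularity by Theorem \ref{thm0.1}.
\end{proof}

\section{Proof of Theorem \ref{thm0.4}}
\label{sec3}

We determine the set $X$ completely. For $O\subseteq\mathbb{Z}_n$, let
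$\mathbf{1}_O\in\Bbbk^n$ be the vector whose $i$th coordinate is $1$
for $i\in O$ and $0$ otherwise.

\begin{proposition}
\label{pro3.1}
A nonzero point $t\in\Bbbk^n$ lies in $X$ if and only if
$t=\lambda\mathbf{1}_O$, where $\lambda\in\Bbbk^{\times}$ and $O$ is a
coset of a subgroup of $\mathbb{Z}_n$ of order $3$ or $5$.
\end{proposition}

\begin{proof}
$\Longrightarrow$: Keep the notation of the proof of Proposition
\ref{pro2.2}, so that $m\in\{3,5\}$. The coordinates of $t$ are constant
on $O:=r+d\mathbb{Z}_n$, and we must show that the others vanish.
Suppose that $t_{r'}\neq 0$ for some $r'\notin O$. Starting from the
vector \eqref{E2.2.1}, we continue to choose signs and find
$w_j'\in\{j,-j\}$ with
$$b_{r',w'_k}\cdots b_{r',w'_1}\,b_{r,w_k}\cdots b_{r,w_1}v\neq 0.$$
The $k$ new operators anticommute with one another, as before. They
anticommute with the old ones because the two families involve disjoint
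sets of variables. Hence the $2k$ operators satisfy (1)--(3) of Lemma
\ref{lem2.1}, and $N^H=0$ forces $1+k(k+1)<m$. This is false for both
$(m,k)=(3,1)$ and $(m,k)=(5,2)$.

$\Longleftarrow$: The stabilizer $H$ of $t=\lambda\mathbf{1}_O$ has
order $m=|O|=2k+1\in\{3,5\}$. Fix $r\in O$ and write $b_j=b_{r,j}$. The
group $H$ acts by automorphisms on
$$C:=A/(x_i^2-\lambda,\ x_l\mid i\in O,\ l\notin O),$$
which is a Clifford algebra on the span of the $x_i$, $i\in O$. The
elements $b_{-k},\ldots,b_k$ form a basis of this span, so their
squarefree monomials, with subscripts increasing from left to right,
form a basis of $C$. In particular $u:=b_1\cdots b_k$ is nonzero in $C$.

By \eqref{E1.1.2}, the elements $b_1,\ldots,b_k$ anticommute and have
square zero in $C$. Thus $b_ju=0$ for $1\leq j\leq k$, and the left
ideal $N:=Cu$ is spanned by the elements
$$b_{j_1}\cdots b_{j_s}u,\qquad -k\leq j_1<\cdots<j_s\leq 0,\quad
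s\geq 0.$$
The automorphism $\tau$ multiplies each of these by some $\omega^w$ with
$$0\leq w\leq\tfrac12k(k+1)=m-2.$$
Make $N$ into an $A\# H$-module by setting
$\tau\cdot a:=\omega\,\tau(a)$. The eigenvalues of $\tau$ on this module
lie among $\omega,\ldots,\omega^{m-1}$, so $N^H=0$.

Now consider the induced module
$$M:=(A\# G)\otimes_{A\# H}N=\bigoplus_{i=0}^{d-1}\sigma^i\otimes N.$$
As $G$ is abelian, each summand is isomorphic to $N$ as a
$\Bbbk H$-module. Hence $M^G\subseteq M^H=0$, and $M$ is an $E$-module.
Every $f\in I$ therefore kills $M$. Since $f$ acts on the nonzero
subspace $1\otimes N$ as the scalar $f(t)$, we conclude that $t\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.4}]
By Proposition \ref{pro3.1}, the closed set $X$ is a nonempty finite
union of lines. So $\dim X=1$, and \eqref{E1.0.1} gives $\p(A,G)=n-1$.
\end{proof}

\section{A comment and a question}
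\label{sec4}

It is observed in \cite{CYZ} that there was no evident reason for the
primes $3$ and $5$ to be exceptional. The inequality \eqref{E0.2.1}
supplies one: these are the only values of $m$ for which the sums of
distinct integers from $1,\ldots,\lfloor m/2\rfloor$ miss a residue
class modulo $m$. The same two numbers occur in the spin representation
theory of symmetric groups. Prasad, Velmurugan and Staroletov
\cite[Theorem 1.1]{PVS} determine the minimal polynomials of all
elements in all irreducible spin representations, and each of their
infinite families of exceptions involves a cycle of length $3$ or $5$.
Our calculation on $N$ is an elementary counterpart of the basic spin
case of their theorem, and does not depend on it.

Formula \eqref{E1.0.1} and Lemma \ref{lem1.1} hold for any nontrivial
group of permutations of the $x_i$; in the proof of the lemma one sums
over left coset representatives of $H$. Lemma \ref{lem2.1}, on the
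other hand, needs $H$ to be cyclic.

\begin{question}
\label{que4.1}
Let $\Gamma$ be a finite group of order prime to $15$ that permutes the
set $\{x_0,\ldots,x_{n-1}\}$ freely. Is $A^{\Gamma}$ always a graded
isolated singularity?
\end{question}

\end{document}
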